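# A short proof of the Martin–Steenbock cubulation theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martin and Steenbock proved that a quotient of a free product of finitely many cubulable groups by finitely many C′(1/6) relators is cubulable. We give a short proof at full strength. It rests on one lemma: in a C′(1/6) complex, the connected subgraphs that contain a polygon as soon as they contain a third of it are convex and have the Helly property.

## 1. Introduction

A group is *cubulable* if it acts properly and cocompactly on a CAT(0) cube complex.

**Theorem A** (Martin–Steenbock [MS]). *Let F be a free product of finitely many cubulable groups. Let G be the quotient of F by a finite set of relators satisfying the classical C′(1/6) condition over F. Then G is cubulable.*

The factors may have torsion and the relators may be proper powers. In §6 we recall the condition and deduce Theorem A from the following statement. C′(1/6) complexes are defined in §2 and are simply connected by definition.

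**Theorem B.** *Let G act cocompactly on a C′(1/6) complex X with cubulable vertex stabilisers and finite edge stabilisers. Suppose that no nontrivial element fixes a polygon pointwise. Then G is cubulable.*

For trivial edge stabilisers the last hypothesis is automatic, and this is Theorem 2 of [MS].

### Previous work

Wise [W] cubulated finitely presented C′(1/6) groups. The proof of Theorem A in [MS] builds a complex of groups and two families of walls. It proves embedding, convexity and a Helly property for the carriers of these walls by three separate disc diagram arguments. For properness it invokes Wise's separation theorem.

Jankiewicz and Wise [JW] gave a simplified proof of a weaker statement. They assume C′(1/20), and their factors are fundamental groups of compact nonpositively curved cube complexes. They use cubical small cancellation theory, a properness criterion of Futer–Wise, and the relative cocompactness theorem of Hruska–Wise. The relative and random analogues [EN, EKMNS] use boundary criteria for relatively hyperbolic groups.

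### What is new

We use one of the two families of walls from [MS], with their blow-up and subdivision. We also keep their plan of proving cocompactness first in X and then in a fibre. The new part is the proof that these walls work.

1. Convexity and the Helly property are proved before any wall is defined, for a general class of subgraphs, by shortening a bigon or a triangle (Lemma 2).
2. The structure of walls then follows by induction, with no further diagrams (Lemmas 3 and 5).
3. Properness follows by looking at the middle edge of the overlap of a geodesic with a polygon (§4).

We use no result of [MS] or [W], and no complexes of groups, relative hyperbolicity or cubical small cancellation theory.

Some of the ideas have precedents. Our tightness condition is a metric version of the "at most two pieces" property of carriers in [W, MS]. Helly properties are known for those carriers, and for convex subcomplexes of 7-systolic complexes [Ś]. Counting walls that cross a geodesic only once is the strategy of [W] and [AO].

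### Standard tools

From small cancellation theory we use Greendlinger's lemma and the embedding of the free factors. Both are stated where they are needed. We also use the following.

**Cube complexes** (see [S] and [HW, §3]). Let E be a finite-dimensional CAT(0) cube complex, with the graph metric on its vertices. We regard a hyperplane as the set of edges dual to it.

- A geodesic crosses each hyperplane at most once. A closed path crosses it an even number of times.
- Any three vertices have a unique median.
- A finite group of automorphisms fixes a vertex of the cubical subdivision.
- The carrier of a hyperplane (the union of the cubes containing one of its edges) is convex. The cubical neighbourhood of a convex subcomplex (the union of the cubes meeting it) is convex.
- Finitely many pairwise intersecting convex subcomplexes have a common vertex.

**Sageev's construction** [S, N, CN]. Let G act on a set, preserving a family of bipartitions called walls. Suppose that the number δ(x,y) of walls separating x from y is always finite. Two walls *cross* if all four intersections of their sides are nonempty. Then G acts on a CAT(0) cube complex, and:

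- the action is proper if, for some x, the set {g : δ(x,gx) ≤ r} is finite for every r;
- the action is cocompact if there are finitely many orbits of finite families of pairwise crossing walls.

## 2. Tight subgraphs

Let X be a connected simplicial graph with metric d. Suppose we are given a set of cyclically reduced closed paths, called *polygons* and taken up to rotation and reversal. An *arc* of a polygon is a subpath of it. A *piece* is a common initial segment of two different closed paths, each representing a polygon.

We call X a *C′(1/6) complex* if filling in the polygons gives a simply connected complex, every polygon R has length |R| > 6, and every piece in R has length less than |R|/6. We do not assume that X is locally finite.

**Greendlinger's lemma** [LS, Chapter V, §4]. *An embedded cycle c that is not a polygon contains subpaths s₁, …, sₙ with disjoint interiors, where sⱼ is an arc of a polygon Rⱼ and*

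$$|s_j|>\Big(1-\frac{i_j}{6}\Big)|R_j|,\qquad i_j\in\{1,2,3\},\qquad \sum_j(4-i_j)\ge 6 .$$

We recall the reason. The cycle bounds a reduced van Kampen diagram, which is a disc. Suppress vertices of degree 2. Assign angles π/2 at boundary vertices and 2π/3 at interior vertices. Positive curvature then occurs only at faces with exactly one side on the boundary. If such a face has i other sides, they are pieces, and its curvature is at most (4−i)π/3. The total curvature is 2π.

**Lemma 1.** *Mark t ≤ 3 vertices on an embedded cycle c that is not a polygon. Then c contains an arc s of a polygon R such that either*

1. *s has no mark in its interior and |s| > |R|/2; or*
2. *t ≥ 2, s has exactly one mark in its interior, and |s| > 2|R|/3. If t = 2, then |s| > 5|R|/6.*

*Proof.* In Greendlinger's lemma n ≥ 2. If (1) fails, every sⱼ has an interior mark, so n ≤ t. If n = 2, then i₁ = i₂ = 1 and one of the two arcs has exactly one interior mark. If n = 3, each arc has exactly one interior mark and some iⱼ ≤ 2. ∎

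It follows that polygons are embedded cycles. Otherwise some polygon R has a subpath c that is an embedded cycle with |c| ≤ |R|/2. Mark its base point. Either c is a polygon or Lemma 1 applies with t = 1. In both cases R shares with a shorter polygon more than half of that polygon, which is too long for a piece.

**Definition.** A nonempty connected subgraph Y of X is *tight* if it contains every polygon R that has an arc of length at least |R|/3 in Y.

Vertices, edges and polygons are tight.

**Lemma 2.**

(a) *A tight subgraph is convex: it contains every geodesic between two of its vertices.*

(b) *Finitely many pairwise intersecting tight subgraphs have a common vertex.*

*Proof.* (a) Suppose Y is tight but not convex. Then some nontrivial geodesic p meets Y exactly in its two endpoints. Let q be a shortest path in Y between them. The union of p and q is an embedded cycle c. Mark the two endpoints.

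An arc of a polygon R lying in p has length at most |R|/2. The same holds for an arc lying in q, since otherwise R ⊂ Y and q could be shortened.

If R contains an edge of p, then R ⊄ Y, so its arcs in q have length less than |R|/3. Thus an arc of R made of a nontrivial subpath of p and a subpath of q has length less than 5|R|/6. So c is not a polygon, and both alternatives of Lemma 1 fail. This is a contradiction.

(b) By (a), a nonempty intersection of tight subgraphs is connected, and hence tight. By induction it suffices to treat three subgraphs Y₁, Y₂, Y₃.

Suppose they have no common vertex. Choose a shortest closed path c = p₁p₂p₃ with pᵢ ⊂ Yᵢ. No side pᵢ is trivial, since it would be a common vertex. Each side is embedded and two sides meet only at their common endpoint, since otherwise c could be shortened. So c is an embedded cycle. Mark the three endpoints of the sides.

If c is a polygon, some pᵢ covers at least a third of it. Then c ⊂ Yᵢ, and the mark opposite pᵢ is a common vertex.

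Otherwise take s and R from Lemma 1. In either alternative, some side pᵢ contains a subarc of s longer than |R|/3, so R ⊂ Yᵢ. Replace s by the complementary arc of R, and count this new arc as part of pᵢ. In alternative (2) this moves one mark along the adjacent side to the end of s. We obtain a shorter closed path of the same form, a contradiction. ∎

In particular polygons are convex. So an arc of R of length at most |R|/2 is a geodesic. Also, if distinct polygons R and R′ meet, then R ∩ R′ is an arc, possibly a single vertex, of length less than min(|R|,|R′|)/6.

**Lemma 3.** *Let R₁, …, Rₘ be polygons such that consecutive ones are distinct and meet, and*

$$d(R_{j-1}\cap R_j,\;R_j\cap R_{j+1})>|R_j|/6\qquad(1<j<m).$$

*Then Rᵢ ∩ Rⱼ = ∅ whenever |i−j| ≥ 2, and L = R₁ ∪ … ∪ Rₘ is tight.*

*Proof.* We use induction on m, the case m = 1 being known. Both Rₘ and R₁ ∪ … ∪ Rₘ₋₁ are tight, so their intersection is connected. It is the union of

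$$R_m\cap R_{m-1}\qquad\text{and}\qquad R_m\cap(R_1\cup\dots\cup R_{m-2}).$$

By induction, a vertex common to these two subgraphs would lie in Rₘ₋₂ ∩ Rₘ₋₁ ∩ Rₘ, which is empty by hypothesis. The first subgraph is nonempty, so the second is empty. This proves the disjointness.

Now let P ⊂ L be an arc of a polygon R different from all the Rⱼ. Suppose that for some j it meets both of the disjoint subgraphs R₁ ∪ … ∪ Rⱼ₋₁ and Rⱼ₊₁ ∪ … ∪ Rₘ. A minimal subpath of P between them lies in R ∩ Rⱼ and joins Rⱼ₋₁ ∩ Rⱼ to Rⱼ ∩ Rⱼ₊₁. It is then longer than |Rⱼ|/6, which is impossible. So P lies in the union of at most two of the Rⱼ, and |P| < |R|/3. Hence L is tight. ∎

## 3. The walls

Let G and X be as in Theorem B.

### The blow-up

Choose equivariantly, for each vertex v of X, a CAT(0) cube complex $E_v$ on which $G_v$ acts properly and cocompactly. We call it the *fibre* over v. After a cubical subdivision, every finite subgroup of $G_v$ fixes a vertex. We can therefore choose equivariantly an *attaching vertex* $x_{v,e}\in E_v$ for each edge e at v. After one more subdivision, attaching vertices in the same fibre are at even distance.

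Let Z be the following graph. Take the disjoint union of the 1-skeleta of the fibres, and call their edges *vertical*. For each edge e = vw of X, add a *horizontal* edge from $x_{v,e}$ to $x_{w,e}$. Collapsing the fibres gives a map Z → X, by which we identify horizontal edges with edges of X.

If a polygon R passes through v along edges e and e′, choose a geodesic in $E_v$ between $x=x_{v,e}$ and $y=x_{v,e'}$. Call it the *corner* of R at v.

Corners can be chosen equivariantly. Indeed, the stabiliser of the pair (R,v) is either trivial or generated by an involution τ exchanging x and y. In the second case τ fixes a vertex z of $E_v$, and hence fixes the median μ of x, y, z. We then take a geodesic from x to μ together with its τ-image.

The edges and corners of R form an embedded cycle $\tilde R$ in Z. Let D bound the number of vertical edges in any $\tilde R$.

Now subdivide every edge of X, and every horizontal edge of Z, into k = 6(D+2) edges. The fibre over each new vertex is a point. We keep the same notation, and X is still a C′(1/6) complex. Each $\tilde R$ now has even length. For distinct polygons that meet, the integer inequality 6|R ∩ R′| ≤ |R| − 1 has become

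$$|R\cap R'|\le |R|/6-D-2. \tag{1}$$

The group G acts on the connected graph Z with finite vertex stabilisers and finitely many orbits of vertices and edges. So Z is uniformly locally finite. Let M ≥ 1 bound the lengths of the cycles $\tilde R$.

### Definition of the walls

A *hyperplane* of Z is either a hyperplane of a fibre or a single horizontal edge. A horizontal edge is its own carrier. The hyperplanes partition the edges of Z. The *shadow* $\bar H$ of a hyperplane H is its image in X, which is a vertex or a closed edge.

We say that H *crosses* a polygon R if it contains an edge of $\tilde R$. This edge is unique, because R is embedded and corners are geodesics. Two hyperplanes are *opposite in R* if they contain antipodal edges of $\tilde R$.

Being opposite in some polygon generates an equivalence relation on hyperplanes. A *wall* W is the union of an equivalence class. Let N(W) ⊂ Z be the union of the 1-skeleta of the carriers of its hyperplanes and of the cycles $\tilde R$ that it crosses. This subgraph is connected, and each of its vertices is within distance M of an edge of W. Let Y(W) be its image in X.

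**Lemma 4.** *Each wall is the set of edges joining the two sides of a unique bipartition of the vertices of Z. If two walls W and W′ cross, then N(W) meets N(W′).*

*Proof.* Since X with its polygons filled in is simply connected, every mod 2 cycle of Z is a sum of cycles $\tilde R$ and cycles in fibres. A wall contains an even number of edges of each of these. So the parity of the number of times a path crosses the wall depends only on the endpoints of the path. This gives the bipartition.

Suppose N(W) and N(W′) are disjoint. Being connected, N(W′) lies in one side U of W, and N(W) lies in one side U′ of W′. An edge leaving U ∪ U′ would belong to W or W′. But all such edges have both ends in U ∪ U′. So U ∪ U′ contains every vertex, and the walls do not cross. ∎

Thus δ(x,y) ≤ $d_Z(x,y)$, and Sageev's construction applies.

### Structure of the walls

Let H and H′ be opposite in R. Each of the two arcs of $\tilde R$ between their edges has at least |R|/2 − 1 edges, of which at most D are vertical. Since R is convex and |R| > 6k,

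$$d(\bar H,\bar H')\ \ge\ |R|/2-D-1\ >\ |R|/3. \tag{2}$$

If H′ also crosses a polygon R′ ≠ R, then $\bar H'\subset R\cap R'$. So (1) and (2) give

$$d(\bar H,\;R\cap R')>|R|/3. \tag{3}$$

**Lemma 5.** *Let W be a wall.*

(a) *Let H ≠ H′ be hyperplanes of W. Every geodesic from a vertex of $\bar H$ to a vertex of $\bar H'$ begins with an arc, longer than |R|/3, of some polygon R crossed by H. In particular the two shadows are disjoint.*

(b) *If two polygons crossed by W meet, then some hyperplane of W crosses both.*

(c) *Y(W) is tight.*

*Proof.* Call a sequence H₀, R₁, H₁, …, Rₘ, Hₘ a *chain* if Hⱼ₋₁ and Hⱼ are hyperplanes of W opposite in Rⱼ, and consecutive polygons are distinct.

Lemma 3 applies to the polygons of a chain. Indeed, Rⱼ₋₁ ∩ Rⱼ has length less than |Rⱼ|/6 and contains $\bar H_{j-1}$. By (3), this shadow is more than |Rⱼ|/3 from Rⱼ ∩ Rⱼ₊₁.

(a) A shortest sequence of oppositions from H to H′ is a chain, since Rⱼ = Rⱼ₊₁ would force Hⱼ₋₁ = Hⱼ₊₁. By Lemmas 3 and 2(a), the geodesic lies in R₁ ∪ … ∪ Rₘ. If m = 1, apply (2). Otherwise the geodesic stays in R₁ until it reaches R₁ ∩ R₂, because R₁ is disjoint from R₃, …, Rₘ. Apply (3).

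(b) Let S ≠ S′ be any two polygons crossed by W. Take a shortest chain H₀, R₁, …, Hₘ, with m ≥ 0, such that H₀ crosses S and Hₘ crosses S′. If m ≥ 1, minimality gives R₁ ≠ S and Rₘ ≠ S′. So in every case S, R₁, …, Rₘ, S′ are the polygons of a chain. If S meets S′, then Lemma 3 forces m = 0.

(c) If W crosses no polygon, it is a single hyperplane, and Y(W) is a vertex or an edge. Otherwise each hyperplane of W crosses a polygon, and Y(W) is the union of the polygons crossed by W. By the proof of (b), any two vertices of Y(W) then lie in a tight subgraph L ⊂ Y(W).

Let P ⊂ Y(W) be an arc of a polygon R of length |R|/3, which is an integer. Choose such an L containing the ends of P. Since P is a geodesic, P ⊂ L. Hence R ⊂ L ⊂ Y(W). ∎

## 4. Properness

**Proposition 6.** *There is a constant C such that $d_Z(x,y)\le C(\delta(x,y)+1)$ for all vertices x, y of Z.*

*Proof.* Write δ = δ(x,y). Let γ be a geodesic in X between the images of x and y. Lift it to a path $\tilde\gamma$ from x to y by inserting a geodesic segment in the fibre over each vertex of γ. Each hyperplane contains at most one edge of $\tilde\gamma$.

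Call an edge of $\tilde\gamma$ *good* if its wall contains no other edge of $\tilde\gamma$, and *bad* otherwise. The wall of a good edge separates x from y, so there are at most δ good edges. By Lemma 5(a), the hyperplane H of a bad edge has the following property.

> (∗) H crosses a polygon R such that R ∩ γ contains an arc Q with |Q| > |R|/3, starting at $\bar H$ and leading away from it.

*Horizontal edges.* Let e be a bad horizontal edge, and take R from (∗). By convexity P = R ∩ γ is a subpath of γ. It contains e, and |R|/3 < |P| ≤ |R|/2. Let f be an edge of P containing the midpoint of P. We claim that f is good.

If not, (∗) gives a polygon R′ containing f, and an arc Q′. There are three cases.

- If R′ = R, then Q′ lies in one half of P, so |Q′| ≤ |R|/4.
- If R′ ≠ R and Q′ ⊂ P, then |R ∩ R′| > |R′|/3.
- If R′ ≠ R and Q′ ⊄ P, then f ∪ Q′ contains one half of P, so |R ∩ R′| > |R|/6.

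Each case is impossible, which proves the claim. So every edge of γ lies in a subpath of length at most M that contains a good edge. Hence |γ| ≤ 2Mδ.

*Vertical edges.* Let σ be the segment of $\tilde\gamma$ in a fibre $E_v$, and let H be the hyperplane of a bad edge of σ. The polygon R in (∗) contains an edge of γ at v, so its corner at v shares an endpoint with σ. Since H crosses this corner, H has an edge in the D-ball about an endpoint of σ. If K bounds the number of edges in a D-ball of Z, then σ has at most 2K bad edges.

Altogether,

$$d_Z(x,y)\le|\gamma|+\delta+2K(|\gamma|+1),\qquad |\gamma|\le 2M\delta. \qquad ∎$$

Since G acts properly on Z, the properness criterion in Sageev's construction holds.

## 5. Cocompactness

**Lemma 7.** *Let W be a wall and v a vertex of Y(W). There is a convex subcomplex B of $E_v$, with vertices in N(W), such that every vertex of $N(W)\cap E_v$ is within distance 2D of B in $E_v$.*

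*Proof.* If W crosses no polygon, then N(W) meets $E_v$ in a vertex or in the 1-skeleton of a hyperplane carrier. Take B to be that vertex or carrier. Now suppose W crosses some polygon.

By Lemma 5(a), W has at most one hyperplane in $E_v$. If it has one, let B be its carrier and let S be a polygon that it crosses. If it has none, let S be any polygon through v crossed by W, and let B be a vertex of the corner of S at v.

Every vertex of $N(W)\cap E_v$ outside B lies on the corner of a polygon S′ crossed by W. By Lemma 5(b), some hyperplane of W crosses both S and S′. If this hyperplane lies in $E_v$, then the corner of S′ meets B.

Otherwise the connected graph S ∩ S′ contains v and another vertex, so it contains an edge at v. Then the corner of S′ meets the corner of S, which meets B. Corners have length at most D, so the bound follows. ∎

**Proposition 8.** *There is a constant ρ such that, for any pairwise crossing walls W₁, …, Wₙ, some vertex of Z is within distance ρ of an edge of every Wᵢ.*

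*Proof.* Put Nᵢ = N(Wᵢ) and Yᵢ = Y(Wᵢ). The Nᵢ meet pairwise by Lemma 4, and hence so do the Yᵢ. By Lemmas 5(c) and 2(b), the Yᵢ have a common vertex v.

Any two of the Nᵢ meet inside $E_v$. Indeed, Yᵢ ∩ Yⱼ is convex, so it either equals {v} or contains an edge e at v. In the first case the nonempty set Nᵢ ∩ Nⱼ lies in $E_v$. In the second case it contains $x_{v,e}$.

Take Bᵢ from Lemma 7, and let Bᵢ⁺ be its 2D-fold iterated cubical neighbourhood in $E_v$. Then Bᵢ⁺ is convex and contains the vertices of $N_i\cap E_v$. So the Bᵢ⁺ meet pairwise, and therefore have a common vertex.

Let Δ bound the dimensions of the fibres. The common vertex is within 2DΔ of each Bᵢ, and hence within ρ = 2DΔ + M of an edge of each Wᵢ. ∎

The graph Z is locally finite, it has finitely many orbits of vertices, and each edge lies in exactly one wall. So there are finitely many orbits of finite families of pairwise crossing walls. This is the cocompactness criterion, and Theorem B is proved. ∎

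## 6. Proof of Theorem A

We use the definitions of [LS, Chapter V, §9]. Let F = A₁ ∗ … ∗ Aₙ. A nontrivial element has a normal form a₁⋯aₘ, and its length is m. It is *cyclically reduced* if m = 1 or a₁ and aₘ lie in different factors. It is *weakly cyclically reduced* if m = 1 or aₘ ≠ a₁⁻¹. A product pu is *semi-reduced* if the last syllable of p is not inverse to the first syllable of u.

Let 𝓡 consist of all weakly cyclically reduced conjugates of the finitely many given relators and their inverses. An element p is a *piece* if two distinct elements of 𝓡 have semi-reduced forms pu and pu′. The C′(1/6) condition requires |p| < |r|/6 whenever r = pu ∈ 𝓡 is semi-reduced and p is a piece. By the usual convention it also requires |r| > 6 for all r ∈ 𝓡. Under this condition each Aᵢ embeds in G = F/⟨⟨𝓡⟩⟩ [LS, Corollary V.9.4].

**The complex.** Let X have vertex set G ⊔ G/A₁ ⊔ … ⊔ G/Aₙ, with an edge from g to gAᵢ for each g and i. We speak of *element vertices* and *coset vertices*. The group G acts freely on the edges. Vertex stabilisers are trivial or conjugate to some Aᵢ.

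A reduced path between element vertices spells a normal form: the passage g, gAᵢ, g′ contributes the syllable g⁻¹g′ ∈ Aᵢ. The starting vertex and this word determine the path. Define the polygons to be the closed paths that spell cyclically reduced elements r of 𝓡. Such a polygon has length 2|r|. There are finitely many orbits of vertices, edges and polygons.

**Simple connectivity.** The same graph built from F is its Bass–Serre tree, and X is the quotient of this tree by ⟨⟨𝓡⟩⟩. This subgroup acts freely, because the factors embed in G. So π₁X = ⟨⟨𝓡⟩⟩. It is generated by conjugates of cyclically reduced relators, and these are represented by loops freely homotopic to polygons. Filling in the polygons therefore gives a simply connected complex.

**Pieces.** Let P be a nontrivial piece of X in a polygon R. After reversing P if necessary, either it starts at an element vertex or both of its ends are coset vertices. Let g be its first element vertex, and let q be the number of coset vertices of P after g. Then |P| ≤ 2q.

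Read from g, the two closed paths exhibiting P as a piece spell distinct relators r and r′, where |R| = 2|r|. Their first q−1 syllables agree, and their q-th syllables lie in the same factor. So the first q syllables of r form a piece over F. Hence

$$|P|\le 2q<2|r|/6=|R|/6 .$$

Thus X is a C′(1/6) complex, and Theorem B shows that G is cubulable. ∎

**Remark.** The convention |r| > 6 can be relaxed to |r| ≥ 2. If a cyclically reduced relator r has |r| ≤ 6, then none of its syllables is a piece. So each cyclic permutation of r is the only element of 𝓡 that begins in its first factor. Comparing with inverses and conjugates gives r = (ab)ᵐ, where a and b generate factors of order 2 that occur in no cyclically reduced relator except (ab)ᵐ and (ba)ᵐ. One can then drop r and replace these two factors by a single finite dihedral factor.
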